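\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\SM}{(\mathbf{S},\mathbf{M})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\wti}[1]{\widetilde{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\per}{\mathsf{per}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasi-triangulations and symmetric rigidity]{Quasi-triangulations and symmetric rigid objects: a short proof and a correction}
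\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazier-Matte, Chan and Wright match the arcs and quasi-arcs of a non-orientable marked surface with the indecomposable symmetric rigid objects in the cluster category of its orientable double cover, and the quasi-triangulations with the symmetric cluster tilting objects. We give a short proof of these correspondences for every unpunctured surface and every initial triangulation. One direction follows from the nilpotency of the radical of an endomorphism algebra, and the other from a dimension count. One quantifier in the original definition of symmetric rigidity has to be changed. We also determine exactly what is true without this change. In particular, the unchanged statement fails on every surface of non-orientable genus at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
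In the cluster algebra of an oriented unpunctured marked surface, arcs index the cluster variables and triangulations index the clusters \cite{FST08}. A triangulation also determines a quiver with potential \cite{Lab09,ABCP10}, and through it a cluster category \cite{Ami09}. Br\"ustle and Zhang \cite{BZ11} identified the arcs with the indecomposable rigid objects of this category, and the triangulations with its cluster tilting objects.

On a non-orientable surface $\SM$, Dupont and Palesi \cite{DP15} add to the arcs the simple 1-sided closed curves, called \emph{quasi-arcs}. Maximal non-crossing families are then called \emph{quasi-triangulations}. Bazier-Matte, Chan and Wright \cite{BCW22} proposed a categorical model for them. The cluster category $\C$ of the orientable double cover has a duality $\nabla$. Following the symmetric representation theory of \cite{DW02,BCI21}, they fix a sign $\eps$ and consider \emph{$\eps$-objects}, that is, objects $X$ with an isomorphism $\psi\colon\nabla X\to X$ such that $\nabla\psi=\eps\psi$. Using an initial triangulation $T$, they attach to an indecomposable $\eps$-object $X$ a finite list of objects $Y$, its \emph{$\eps$-factors}. A morphism $f\colon X\to Y[1]$ is an \emph{$\eps$-extension} if $f\circ\psi\circ\nabla f=0$.

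\subsection{Our goal}
We give a short proof of the main theorem of \cite{BCW22}, after a correction which turns out to be necessary. Say that $X$ is \emph{$\eps$-rigid at $Y$} if zero is the only $\eps$-extension $X\to Y[1]$. Call $X$ \emph{$\eps$-rigid} if this holds at some $\eps$-factor, and \emph{strongly $\eps$-rigid} if it holds at every $\eps$-factor.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro1}
For every non-orientable unpunctured marked surface $\SM$, every $T$ and either sign $\eps$, there is a bijection
\[
\{\text{arcs and quasi-arcs of }\SM\}\longleftrightarrow
\{\text{indecomposable $\eps$-rigid objects of }\C\}.
\]
Taking direct sums gives a bijection
\[
\{\text{quasi-triangulations of }\SM\}\longleftrightarrow
\{\text{$\eps$-cluster-tilting objects of }\C\},
\]
under which triangulations correspond to $\nabla$-stable cluster-tilting objects.
\end{theorem}

This is \cite[Theorems 1.2 and 6.22]{BCW22}, except that ``$\eps$-rigid'' there means what we call strongly $\eps$-rigid. With that meaning the statement is false in general, so we cannot prove it word for word. Our second result proves it in all the cases where it is true.

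\begin{theorem}[Theorem \ref{thm:strong}]\label{thm:intro2}
The indecomposable strongly $\eps$-rigid objects correspond to the arcs, together with those quasi-arcs that pass through each triangle of $T$ at most once. On a M\"obius strip the two notions of rigidity therefore agree. In non-orientable genus at least $2$ they differ for every $T$.
\end{theorem}

Example \ref{ex:klein} is a counterexample to the original statement that can be checked by hand.

The only earlier argument we know is that of \cite{BCW22}. It solves for the invariant forms on all band modules, and it computes how graph maps behave under composition and duality. It then puts a self-crossing into a normal form and builds $\eps$-extensions from explicit $3\times3$ diagrams. We replace these steps by two observations.
\begin{enumerate}[(1)]
\item If $X$ is $\eps$-rigid at $Y$, then the radical of $\End_\C(X)$ annihilates $\Ext^1_\C(X,Y)$. For objects made of bands this forces the associated module to be a brick. Split, ramified, non-primitive and self-crossing bands are thus excluded together, with no word combinatorics.
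\item For a quasi-arc, $\dim\Ext^1_\C(X,Y)$ is a telescoping sum, which equals $1$ for a suitable $Y$. The generator has rank more than half the dimension of the band module, so it is not an $\eps$-extension.
\end{enumerate}

The definitions and the correspondences themselves are due to \cite{BCW22}. So are the form \eqref{eq:form}, the use of projections in Lemma \ref{lem:split}, and the map in Proposition \ref{prop:outer}. None of the results of that paper is assumed. Reduction modulo the radical is a familiar device for hermitian forms \cite{QSS79}, and our dimension count starts from a formula of Auslander and Reiten \cite{AR85}.

\subsection{Structure of the paper}
Sections \ref{sec:top} and \ref{sec:cat} fix the topology and list the facts about orientable surfaces that we quote. Sections \ref{sec:dual} and \ref{sec:symm} construct the duality and the objects that appear in the statements. The proofs of both theorems are in Section \ref{sec:main}.

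\subsubsection*{Conventions}
The field $\Bbbk$ is algebraically closed of characteristic different from $2$, and $D=\Hom_\Bbbk(-,\Bbbk)$. Modules are finite-dimensional right modules, and paths are composed from left to right. A \emph{brick} is a module with endomorphism algebra $\Bbbk$.

\section{Marked surfaces}\label{sec:top}

This section contains the two topological observations that we need.

Let $\bS$ be a compact connected non-orientable surface with non-empty boundary, and let $\mathbf M\subset\partial\bS$ be a finite set meeting every boundary component. A \emph{curve} is either closed or has its endpoints in $\mathbf M$. Curves are taken up to homotopy and reversal, and we exclude contractible curves and boundary segments. A closed curve is \emph{primitive} if it is not a proper power. An \emph{arc} is a simple curve with endpoints, and a \emph{quasi-arc} is a simple 1-sided closed curve. A \emph{triangulation} is a maximal set of pairwise non-crossing arcs. If quasi-arcs are allowed as well, we get a \emph{quasi-triangulation}.

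Let $\wti\bS\to\bS$ be the orientable double cover and $\sigma$ its deck involution. Fix a triangulation $T$, with preimage $\wti T$. Make every triangle of $T$ an ideal hyperbolic triangle, lift the metric to $\wti\bS$, and represent all curves by geodesics. Geodesics are in minimal position, and they lift to geodesics. Hence a family of curves on $\bS$, whose closed members are primitive, has no crossings or self-crossings exactly when its preimage has none.

\begin{lemma}\label{lem:lift}
No curve with endpoints on $\wti\bS$ is $\sigma$-stable. Taking preimages is a bijection from the primitive 1-sided closed curves on $\bS$ to the $\sigma$-stable primitive closed curves on $\wti\bS$, and $\sigma$ acts on each of the latter by a half-turn.
\end{lemma}
\begin{proof}
On the line or circle parametrising a $\sigma$-stable geodesic, $\sigma$ induces an isometric involution without fixed points. A line has no such involution, and a circle has only the half-turn. In the second case, half of the curve projects to a primitive closed curve, which is 1-sided because its lift does not close up. Conversely, the lift of a primitive 1-sided closed geodesic first closes up after two turns, and it is $\sigma$-stable.
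\end{proof}

The triangulation cuts a closed curve into \emph{segments}. Each segment divides its triangle into a corner and a quadrilateral. A segment of a simple closed curve is \emph{outer} if its quadrilateral contains no other segment of the curve.

\begin{lemma}\label{lem:outer}
Every quasi-arc has an outer segment. All its segments are outer if and only if it passes through each triangle of $T$ at most once.
\end{lemma}
\begin{proof}
Some triangle met by the curve has a side that is not crossed. Otherwise, by connectedness, every side of every triangle would be crossed, including those on $\partial\bS$. In such a triangle all segments cut off the same corner, and the one nearest to the uncrossed side is outer. For the second claim, given two disjoint segments in a triangle, one of them lies in the quadrilateral of the other.
\end{proof}

\section{Jacobian algebra and cluster category}\label{sec:cat}

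Here we collect known results on the oriented surface $\wti\bS$. None of them involves $\sigma$.

\subsection{Strings and bands vs curves}
The quiver $Q$ has the arcs of $\wti T$ as vertices. It has one arrow for each corner between two such arcs, running clockwise around the marked point. The potential $W$ is the sum of the $3$-cycles of the internal triangles. The Jacobian algebra $J$ is $\Bbbk Q$ modulo the paths of length two in these cycles. It is gentle \cite{ABCP10}, so its indecomposable modules are string modules and band modules \cite{BR87}.

Let an oriented curve $\omega\notin\wti T$ cross $\wti T$ at the successive points $z_j$, and let $x_j\in\wti T$ be the arc containing $z_j$. The segment from $z_{j-1}$ to $z_j$ defines a \emph{letter} $\omega_j$. If $\alpha$ is the arrow of the corner that it cuts off, then $\omega_j=\alpha$ is \emph{direct} when the corner is on the right, and $\omega_j=\alpha^{-1}$ is \emph{inverse} when the corner is on the left. Take a vector $v_j$ at the vertex $x_j$ for each $j$, and put
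\[
v_{j-1}\alpha=v_j\ \text{ if }\omega_j=\alpha,\qquad
v_j\alpha=v_{j-1}\ \text{ if }\omega_j=\alpha^{-1},
\]
all other actions of arrows being zero. For a curve with endpoints this defines the \emph{string module} $M(\omega)$. For a primitive closed curve with $c$ crossings, we let $j$ run over $\Z$ and impose $v_{j+c}=\lambda v_j$, where $\lambda\in\Bbbk^\times$. This defines pairwise non-isomorphic \emph{band modules} $M_\lambda(\omega)$. Replacing $\lambda$ by a Jordan block of size $n$ gives $M_\lambda(\omega^n)$, which has $M_\lambda(\omega)$ both as a submodule and as a quotient.

\subsection{The cluster category}
Let $\G$ be the Ginzburg dg algebra of $(Q,W)$. The cluster category $\C$ is the quotient of $\per\G$ by the dg modules with finite-dimensional total cohomology. Let $\Gamma\in\C$ be the image of $\G$, and put $M=\Hom_\C(\Gamma,-)$. An object is \emph{non-initial} if it shares no indecomposable summand with $\Gamma[1]$.

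\begin{enumerate}[(C1)]
\item The category $\C$ is Hom-finite, Krull--Schmidt and 2-Calabi--Yau. The object $\Gamma$ is cluster-tilting, and $M$ induces an equivalence $\C/[\Gamma[1]]\simeq\md J$. For non-initial $V$ we have $M(V[1])\cong\tau MV$ \cite{Ami09,KZ08}. In particular $M$ is full. Between non-initial objects, it reflects isomorphisms and kills only radical morphisms.

\item The indecomposable objects are the \emph{string objects}, indexed by the curves with endpoints, and the \emph{band objects} $(\omega^n,\lambda)$. The arcs of $\wti T$ give the summands of $\Gamma[1]$, and $M$ sends the other objects to the modules above. Band objects satisfy $X[1]\cong X$. Triangulations of $\wti\bS$ correspond bijectively to basic cluster-tilting objects \cite{BZ11}.

\item There is an exact sequence, natural in $U$ and $V$ \cite[Lemma 3.3]{Pal08}:
\begin{multline*}
0\to D\Hom_J(MV,M(U[1]))\to\Hom_\C(U,V[1])\\
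\xrightarrow{\ M\ }\Hom_J(MU,M(V[1]))\to0.
\end{multline*}

\item Let each of $U,V$ be a string object or a primitive band object, and suppose that they do not lie on the same closed curve. Then $\Ext^1_\C(U,V)=0$ if and only if their curves do not cross. For $U=V$ this means that the curve is simple.

\item For a primitive closed curve $\omega$, the module $M_\lambda(\omega)$ is a brick if and only if $\omega$ is simple.
\end{enumerate}

For two string objects, (C4) follows from \cite[Theorem 3.4]{ZZZ13}. For an arc $x\in\wti T$ it follows from $\Ext^1_\C(x,V)=(MV)e_x$. In the remaining cases it is, by (C3), the criterion of \cite[Section 10]{GLFS22}: the curves do not cross exactly when $\Hom_J(MU,\tau MV)$ and $\Hom_J(MV,\tau MU)$ both vanish. Fact (C5) is the geometric form of Krause's description of morphisms \cite{Kra91}; see also \cite{GLFS22}. Indeed, the radical of $\End_J(M_\lambda(\omega))$ has a basis indexed by the pairs of occurrences of a string in the periodic word of $\omega$, once as a quotient and once as a submodule, and these pairs are the self-crossings of $\omega$.

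\section{The duality}\label{sec:dual}

The main theorem presupposes a duality on $\C$ with the properties below; compare \cite[Proposition 4.12]{BCW22}. We include a construction for completeness. Later sections use only the stated properties.

Since $\sigma$ reverses the orientation, it induces an arrow-reversing involution of $Q$ that preserves $W$. For $N\in\md J$, let $\nabla N$ be the module with $(\nabla N)e_x=D(Ne_{\sigma x})$, on which an arrow $\alpha$ acts by minus the transpose of $\sigma\alpha$. On morphisms, $\nabla$ is transposition.

\begin{proposition}\label{prop:dual}
There is a $\Bbbk$-linear duality $\nabla$ on $\C$ with natural isomorphisms $\nabla^2\cong\mathrm{id}$, $\nabla\circ[1]\cong[-1]\circ\nabla$ and $M\nabla\cong\nabla M$, such that $\nabla x\cong\sigma x$ for $x\in\wti T$. If $X$ is non-initial and there is an isomorphism $\psi_0\colon\nabla MX\to MX$ with $\nabla\psi_0=\eps\psi_0$, then there is an isomorphism $\psi\colon\nabla X\to X$ with $\nabla\psi=\eps\psi$.
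\end{proposition}
\begin{proof}
The dg algebra $\G$ has generators $\alpha$, $\alpha^*$, $t_x$, with $d\alpha^*=\partial_\alpha W$ and $dt_x=e_x\sum_\alpha[\alpha,\alpha^*]e_x$. The assignments $\alpha\mapsto-\sigma\alpha$, $\alpha^*\mapsto(\sigma\alpha)^*$, $t_x\mapsto t_{\sigma x}$ define an anti-involution commuting with $d$. Use it to regard $\nabla X=\mathbf R\!\Hom_\G(X,\G[2])$ as a right module. This is a duality on $\per\G$, and it sends $e_x\G[1]$ to $e_{\sigma x}\G[1]$. It preserves finite-dimensionality of the total cohomology, because $\G$ is 3-Calabi--Yau \cite{Kel11}. So it descends to $\C$, where
\[
M\nabla X\cong\Hom_\C(X,\nabla\Gamma)\cong\Hom_\C(X,\Gamma[2])\cong DMX.
\]
Here $J$ acts through the anti-involution, so $M\nabla\cong\nabla M$.

The identifications $\nabla^2\cong\mathrm{id}$ on $\C$ and on $\md J$ differ by an automorphism of the identity functor of $\md J$, that is, by a central unit $z\in J$. Thus $M(\nabla\phi)=z\nabla(M\phi)$ for all $\phi\colon\nabla X\to X$. As $Q$ is connected, $z$ is a scalar plus a nilpotent element. The scalar is $\pm1$, since $\phi\mapsto\nabla\phi$ is an involution in both categories. We make it $1$ by changing the sign of the identification on $\C$ if necessary. Now lift $\psi_0$ to $\phi$ and put $\psi=\phi+\eps\nabla\phi$. Then $\nabla\psi=\eps\psi$, and $\psi$ is invertible because $M\psi=(1+z)\psi_0$ is.
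\end{proof}

\section{Symmetric representations and curves}\label{sec:symm}

We now find the symmetric representations attached to strings and primitive bands. No calculation for non-primitive bands will be needed.

An \emph{$\eps$-representation} is a module $N$ with an isomorphism $\psi\colon\nabla N\to N$ such that $\nabla\psi=\eps\psi$. Equivalently, $N$ has a non-degenerate bilinear form with $\langle v,w\rangle=\eps\langle w,v\rangle$, which pairs $Ne_x$ only with $Ne_{\sigma x}$ and satisfies
\begin{equation}\label{eq:adj}
\langle v\alpha,w\rangle+\langle v,w\,\sigma\alpha\rangle=0\quad\text{for every arrow }\alpha.
\end{equation}

\begin{proposition}[{\cite[2.6 and 2.7]{DW02}; see also \cite[Section 2]{BCI21}}]\label{prop:DW}
An $\eps$-representation is determined up to isomorphism by its underlying module. The indecomposable $\eps$-representations arise from the indecomposable modules $N$ as follows. If $N$ admits the structure of an $\eps$-representation, one takes $N$ itself, which is called \emph{1-sided}. Otherwise one takes $N\oplus\nabla N$, which is called \emph{split} if $N\not\cong\nabla N$ and \emph{ramified} if $N\cong\nabla N$.
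\end{proposition}

Let $\omega$ be a $\sigma$-stable primitive closed curve. By Lemma \ref{lem:lift} it has an even number $2r$ of crossings with $\wti T$, and $\sigma z_j=z_{j+r}$. So $\omega_j=\alpha^{\pm1}$ implies $\omega_{j+r}=(\sigma\alpha)^{\mp1}$.

\begin{lemma}\label{lem:symm}
\begin{enumerate}[(a)]
\item For a string module, $\nabla M(\gamma)\cong M(\sigma\gamma)\not\cong M(\gamma)$.
\item For a primitive closed curve $\omega$, the module $M_\lambda(\omega)$ is an $\eps$-representation if and only if $\sigma\omega=\omega$ and $\lambda=(-1)^r\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the dual basis, rescaled by alternating signs, $\nabla$ replaces each letter $\alpha^{\pm1}$ by $(\sigma\alpha)^{\mp1}$. This is also the effect of $\sigma$ on the word of a curve. With Lemma \ref{lem:lift}, this proves (a). It also shows that $\sigma\omega=\omega$ is necessary in (b).

Assume $\sigma\omega=\omega$. The formulae
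\begin{equation}\label{eq:form}
\langle v_j,v_{j+r}\rangle=(-1)^j,\qquad\langle v_j,v_i\rangle=0\ \text{ for }i\not\equiv j+r\pmod{2r}
\end{equation}
define a perfect pairing of $M_\lambda(\omega)$ with $M_{1/\lambda}(\omega)$ that satisfies \eqref{eq:adj}. So $M_\lambda(\omega)$ is self-dual exactly when $\lambda=\pm1$. In that case
\[
\langle v_{j+r},v_j\rangle=\lambda\langle v_{j+r},v_{j+2r}\rangle=(-1)^r\lambda\langle v_j,v_{j+r}\rangle,
\]
so the form has sign $(-1)^r\lambda$. A form of the opposite sign would be $\langle\phi(-),-\rangle$ for an automorphism $\phi$ with adjoint $-\phi$. This is impossible, because $\phi$ has a single eigenvalue, which is non-zero and is shared by its adjoint.
\end{proof}

\section{Categorification of quasi-triangulations}\label{sec:main}

In this section we give the definitions of \cite[Section 6]{BCW22} precisely and prove the two theorems.

\subsection{\texorpdfstring{$\eps$}{e}-objects and \texorpdfstring{$\eps$}{e}-extensions}

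An $\eps$-object $X$ is \emph{indecomposable} in two cases. Either $X$ is non-initial and $MX$ is an indecomposable $\eps$-representation, whose type it inherits, or $X=x\oplus\sigma x$ with $x\in\wti T$, which counts as split. We consider $\eps$-objects up to isomorphism in $\C$. All arguments below apply to every choice of $\psi$.

For a curve $\gamma$ on $\bS$ with endpoints and a lift $\wti\gamma$, put $X_\gamma=\wti\gamma\oplus\sigma\wti\gamma$. For a primitive 1-sided closed curve $\gamma$ with preimage $\omega$, put $X_\gamma=(\omega,(-1)^r\eps)$. Lemmas \ref{lem:lift} and \ref{lem:symm} and Propositions \ref{prop:dual} and \ref{prop:DW} immediately give the following, which is \cite[Theorem 1.1]{BCW22}.

\begin{proposition}\label{prop:curves}
The map $\gamma\mapsto X_\gamma$ is a bijection from the curves with endpoints to the split indecomposable $\eps$-objects of string type, and from the primitive 1-sided closed curves to the 1-sided indecomposable $\eps$-objects of primitive band type. Every other indecomposable $\eps$-object is a direct sum of band objects.
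\end{proposition}

\begin{definition}\label{def:factor}
The \emph{$\eps$-factors} of an indecomposable $\eps$-object $X$ are:
\begin{enumerate}[(i)]
\item $Y$ and $\nabla Y$, if $X=Y\oplus\nabla Y$ is split or ramified;
\item $(\omega,\lambda)$, if $X=(\omega^n,\lambda)$ is 1-sided, with $\omega$ primitive and $n\geq2$;
\item the string objects $\omega_{i+1}\cdots\omega_{i+r-1}$ with $\omega_i$ inverse, if $X=(\omega,\lambda)$ is 1-sided and $\omega$ is primitive. For $r=1$ this is the trivial string at $x_i$.
\end{enumerate}
For an $\eps$-factor $Y$ and a morphism $f\colon X\to Y[1]$, put
\[
\Phi(f)=f\circ\psi\circ\nabla f\colon(\nabla Y)[-1]\longrightarrow Y[1].
\]
Then $X$ is \emph{$\eps$-rigid at $Y$} if $\Phi(f)=0$ implies $f=0$. It is \emph{$\eps$-rigid} if this holds for some $Y$, and \emph{strongly $\eps$-rigid} if it holds for all $Y$.
\end{definition}

In \cite{BCW22}, case (ii) is stated only for $n=2$. Allowing every $n$ spares us from deciding which exponents occur.

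In case (iii) we have $X=X_\gamma$. Each segment of $\gamma$ has two lifts $\omega_i$ and $\omega_{i+r}$, exactly one of which is inverse. So it determines an $\eps$-factor $Y$, which we say is \emph{cut at} that segment. The vectors $v_{i+r},\dots,v_{i+2r-1}$ span a submodule of $MX$, and Lemma \ref{lem:symm}(a) gives an exact sequence
\begin{equation}\label{eq:ses}
0\to\nabla MY\to MX\to MY\to0.
\end{equation}

\subsection{Consequences of \texorpdfstring{$\eps$}{e}-rigidity}

Let $\rr$ be the radical of $\End_\C(X)$. The map $a\mapsto a^*=\psi(\nabla a)\psi^{-1}$ is an anti-automorphism of $\End_\C(X)$, so it preserves $\rr$ and its powers. For $g\colon X\to Y[1]$ we have
\begin{equation}\label{eq:Phi}
\Phi(ga)=(gaa^*)\circ\psi\circ\nabla g.
\end{equation}

\begin{lemma}\label{lem:rad}
If $X$ is $\eps$-rigid at $Y$, then $\Hom_\C(X,Y[1])\,\rr=0$.
\end{lemma}
\begin{proof}
Put $H=\Hom_\C(X,Y[1])$ and suppose $H\rr\neq0$. As $\rr$ is nilpotent, there is a largest $n\geq1$ with $H\rr^n\neq0$. Choose $g\in H$ and $a\in\rr^n$ with $ga\neq0$. Then $gaa^*\in H\rr^{2n}=0$, so $\Phi(ga)=0$ by \eqref{eq:Phi}. This is a contradiction.
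\end{proof}

\begin{lemma}\label{lem:split}
Let $\gamma$ be a curve with endpoints and let $Y$ be an $\eps$-factor of $X=X_\gamma$. Then $X$ is $\eps$-rigid at $Y$ if and only if $\gamma$ is an arc.
\end{lemma}
\begin{proof}
By (C4), $\gamma$ is an arc if and only if $\Ext^1_\C(X,X)=0$, and this clearly implies $\eps$-rigidity at $Y$.

Conversely, let $X=Y\oplus\nabla Y$ be $\eps$-rigid at $Y$, and let $e$ be the projection onto one of the two summands $Z$. Then $ee^*$ factors through a morphism $\nabla Z\to Z$ between non-isomorphic indecomposables, so $ee^*\in\rr$. By \eqref{eq:Phi} and Lemma \ref{lem:rad}, every $g\colon X\to Y[1]$ has $\Phi(ge)=0$, and hence $ge=0$. This holds for both projections, so $\Ext^1_\C(X,Y)=0$. Finally,
\[
\Ext^1_\C(X,\nabla Y)\cong\Ext^1_\C(Y,X)\cong D\Ext^1_\C(X,Y)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:band}
Let $X$ be an indecomposable $\eps$-object which is a direct sum of band objects. If $X$ is $\eps$-rigid at some $\eps$-factor $Y$, then $X=X_\gamma$ for a quasi-arc $\gamma$.
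\end{proposition}
\begin{proof}
Put $B=MX$ and $N=MY$. In each case of Definition \ref{def:factor} there is a surjection $B\to N$, which we lift to $\pi\colon X\to Y$. By (C2) there is an isomorphism $\theta\colon X\to X[1]$. Every radical morphism $X\to X[1]$ lies in $\theta\rr$, so Lemma \ref{lem:rad} gives
\begin{equation}\label{eq:kill}
\pi[1]\circ h=0\quad\text{for every radical morphism }h\colon X\to X[1].
\end{equation}

We claim that $\Hom_J(N,B)=0$. Since $M(X[1])\cong B$, the naturality of (C3) gives a commutative square
\[
\begin{array}{ccc}
D\Hom_J(B,B)&\hookrightarrow&\Hom_\C(X,X[1])\\[3pt]
\big\downarrow&&\big\downarrow\rlap{$\scriptstyle\pi[1]\circ-$}\\[3pt]
D\Hom_J(N,B)&\hookrightarrow&\Hom_\C(X,Y[1]).
\end{array}
\]
The image of the top map is killed by $M$, so it consists of radical morphisms. By \eqref{eq:kill}, the diagonal of the square is zero. The left map is surjective because $B\to N$ is, and the bottom map is injective. This proves the claim.

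In cases (i) and (ii), $N$ is a submodule of $B$, so the claim rules them out. Hence $X=X_\gamma$ for a primitive 1-sided closed curve $\gamma$. Let $\phi$ be a non-invertible endomorphism of $B$, and lift it to $a\in\rr$. Taking $h=a[1]\circ\theta$ in \eqref{eq:kill} gives $\pi a=0$. By \eqref{eq:ses}, $\phi$ therefore maps $B$ into $\nabla N$. But $\Hom_J(B,\nabla N)\cong\Hom_J(N,B)=0$, since $B\cong\nabla B$. So $B$ is a brick, and $\gamma$ is simple by (C5).
\end{proof}

\subsection{\texorpdfstring{$\eps$}{e}-rigidity for quasi-arcs}\label{subsec:quasi}

Let $\gamma$ be a quasi-arc with preimage $\omega$, and let $Y$ be an $\eps$-factor of $X=X_\gamma$. Put $B=MX$ and $N=MY$. Number the letters so that $\omega_1$ is inverse and $Y$ is the string $\omega_2\cdots\omega_r$. Then $\omega_{r+1}$ is direct, and so
\[
\omega_1\cdots\omega_{r+1}=p_1^{-1}q_1\,p_2^{-1}q_2\cdots p_m^{-1}q_m
\]
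with non-trivial paths $p_k,q_k$. Define $0=t_0<s_1<t_1<\dots<s_m<t_m=r+1$ so that $p_k^{-1}$ runs from $z_{t_{k-1}}$ to $z_{s_k}$, and $q_k$ runs from $z_{s_k}$ to $z_{t_k}$.

The space $DB$ is a left $J$-module by $(p\xi)(v)=\xi(vp)$. Let $v_j^*\in DB$ take the value $1$ on $v_j$ and vanish on $v_i$ for $i\not\equiv j\pmod{2r}$. For a path $p$, we have $pv_j^*=v_i^*$ if $\omega$ spells $p$ when read from position $i$ to position $j$, and $pv_j^*=0$ if there is no such $i$. The form \eqref{eq:form} induces a non-degenerate form on $DB$, which pairs $v_j^*$ only with $v_{j+r}^*$.

\begin{lemma}\label{lem:linear}
The morphisms $f\colon X\to Y[1]$ correspond linearly and bijectively to the tuples $(\xi_0,\dots,\xi_m)$, with $\xi_k\in D(Be_{x_{t_k}})$, that satisfy
\begin{equation}\label{eq:system}
p_k\xi_{k-1}=q_k\xi_k\qquad(1\leq k\leq m).
\end{equation}
Moreover:
\begin{enumerate}[(a)]
\item $\Phi(f)=0$ if and only if $U_f=\sum_kJ\xi_k\subset DB$ is totally isotropic;
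\item $\dim\Hom_\C(X,Y[1])\geq1$, with equality if and only if $Y$ is cut at an outer segment.
\end{enumerate}
\end{lemma}
\begin{proof}
By (C5), $B$ is a brick. So \eqref{eq:ses} gives $\Hom_J(N,B)=0$, and hence also $\Hom_J(N,\nabla N)=0$. By (C3), the first equality shows that $M$ identifies $\Hom_\C(X,Y[1])$ with $\Hom_J(B,\tau N)$. The second shows that $M$ is injective on $\Hom_\C((\nabla Y)[-1],Y[1])$. We may therefore compute in $\md J$.

The string module $N$ has generators $g_1,\dots,g_m$ at the positions $s_k$, with relations
\[
g_1p_1=0,\qquad g_kq_k=g_{k+1}p_{k+1}\ \ (0<k<m),\qquad g_mq_m=0.
\]
This is its minimal projective presentation $P_1\to P_0$, with $P_0=\bigoplus_{k=1}^me_{x_{s_k}}J$ and $P_1=\bigoplus_{k=0}^me_{x_{t_k}}J$. If $\nu$ is the Nakayama functor, then $\tau N=\ker(\nu P_1\to\nu P_0)$ and $\Hom_J(B,\nu P_i)=D\Hom_J(P_i,B)$. We get an exact sequence
\begin{equation}\label{eq:AR}
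0\to\Hom_J(B,\tau N)\to\bigoplus_{k=0}^mD(Be_{x_{t_k}})\to\bigoplus_{k=1}^mD(Be_{x_{s_k}})\to0,
\end{equation}
where the last map is onto because its cokernel is $D\Hom_J(N,B)=0$. Its kernel is described by \eqref{eq:system}.

(a) The transpose of $B\to\tau N\subset\nu P_1$ sends $(u_k)\in\bigoplus Je_{x_{t_k}}$ to $\sum u_k\xi_k$. So $U_f$ is the image of the transpose $\nabla Mf$ of $Mf$. As $B$ is a brick, $M\psi$ is a non-zero multiple of the isomorphism given by \eqref{eq:form}. Thus $Mf\circ M\psi\circ\nabla Mf=0$ says exactly that the form vanishes on $U_f$.

(b) Let $L_j$ and $R_j$ be the numbers of points of $\omega\cap x_j$ to the left and to the right of $z_j$. Then $\dim Be_{x_j}=L_j+R_j+1$. Since $\omega$ is simple, the strands between a segment and its corner run parallel to that segment. Also, $\sigma$ exchanges left and right. Hence
\begin{equation}\label{eq:LR}
\begin{gathered}
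R_{j-1}=R_j\ \text{ if $\omega_j$ is direct},\qquad
L_{j-1}=L_j\ \text{ if $\omega_j$ is inverse},\\
L_{j+r}=R_j\ \text{ for all }j.
\end{gathered}
\end{equation}
In particular $L_{s_k}=L_{t_{k-1}}$ and $R_{s_k}=R_{t_k}$. The dimension count in \eqref{eq:AR} now telescopes to
\begin{equation}\label{eq:dim}
\dim\Hom_\C(X,Y[1])=1+R_0+L_{r+1}=1+R_0+R_1.
\end{equation}
The quadrilateral of $\omega_1$ lies on its right, and any segment in it has an end on $x_0$ or $x_1$. So $\omega_1$ is outer exactly when $R_0=R_1=0$.
\end{proof}

\begin{proposition}\label{prop:outer}
If $Y$ is cut at an outer segment of $\gamma$, then $X_\gamma$ is $\eps$-rigid at $Y$.
\end{proposition}
\begin{proof}
The tuple $\xi_k=v_{t_k}^*$ solves \eqref{eq:system}, since both sides equal $v_{s_k}^*$. By Lemma \ref{lem:linear}(b), the corresponding $f$ spans $\Hom_\C(X,Y[1])$. Applying the final subpaths of the $p_k$ and $q_k$ shows that $U_f$ contains $v_0^*,\dots,v_r^*$. So $\dim U_f>r=\frac12\dim DB$, and $U_f$ is not totally isotropic.
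\end{proof}

\subsection{\texorpdfstring{$\eps$}{e}-cluster-tilting objects}

\begin{definition}
An \emph{$\eps$-cluster-tilting object} is the direct sum of a maximal family of pairwise non-isomorphic indecomposable $\eps$-rigid objects $X_i$ with $\Ext^1_\C(X_i,X_j)=0$ for $i\neq j$.
\end{definition}

\begin{theorem}\label{thm:main}
The map $\gamma\mapsto X_\gamma$ is a bijection from the arcs and quasi-arcs of $\SM$ to the indecomposable $\eps$-rigid objects of $\C$. The map $T'\mapsto\bigoplus_{\gamma\in T'}X_\gamma$ is a bijection from the quasi-triangulations to the $\eps$-cluster-tilting objects. It matches the triangulations of $\SM$, or equivalently the $\sigma$-stable triangulations of $\wti\bS$, with the basic $\nabla$-stable cluster-tilting objects.
\end{theorem}
\begin{proof}
Arcs give $\eps$-rigid objects by Lemma \ref{lem:split}, and quasi-arcs do so by Lemma \ref{lem:outer} and Proposition \ref{prop:outer}. By Proposition \ref{prop:curves} these objects are distinct, and by Lemma \ref{lem:split} and Proposition \ref{prop:band} there are no others.

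Let $\gamma\neq\delta$ be arcs or quasi-arcs. By (C4), $\Ext^1_\C(X_\gamma,X_\delta)=0$ if and only if their preimages do not cross, that is, if and only if $\gamma$ and $\delta$ do not cross. So the maximal families on the two sides correspond.

Finally, taking preimages identifies the triangulations of $\bS$ with the $\sigma$-stable triangulations of $\wti\bS$. Since $\nabla$ acts on string objects as $\sigma$, (C2) identifies these with the basic $\nabla$-stable cluster-tilting objects.
\end{proof}

\subsection{Strong \texorpdfstring{$\eps$}{e}-rigidity}

This last subsection is not needed for Theorem \ref{thm:main}. It shows why the definition of \cite{BCW22} had to be changed. We keep the notation of Subsection \ref{subsec:quasi}.

\begin{proposition}\label{prop:inner}
If $Y$ is cut at a segment of the quasi-arc $\gamma$ that is not outer, then $X_\gamma$ is not $\eps$-rigid at $Y$.
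\end{proposition}
\begin{proof}
We have $R_0+R_1>0$. Reversing $\omega$ by $j\mapsto r+1-j$ preserves $Y$ and exchanges $R_0$ with $L_{r+1}=R_1$. So we may assume $R_0>0$.

Let $\omega'$ be the curve $\omega$, reparametrised so that $z'_0$ is the rightmost crossing on $x_0$ and so that $\omega'$ crosses there in the same direction as $\omega$ does at $z_0$. Primes will refer to $\omega'$, and $w_j$ denotes the $v^*$'s renumbered accordingly. Let $n$ be maximal with $0\leq n\leq r+1$ and $\omega'_j=\omega_j$ for $1\leq j\leq n$. Let $l\geq0$ be maximal such that the $l$ letters $\omega'_{1-l},\dots,\omega'_0$ are direct. Letters $r$ places apart are never both direct, so $l\leq r$.

By \eqref{eq:LR} we have $L'_{r-l}=R'_{-l}=R'_0=0$. On the other hand $L'_j>0$ for $0\leq j\leq n$, because $z_j$ lies to the left of $z'_j$. Hence
\begin{equation}\label{eq:short}
n+l<r.
\end{equation}
In particular the two strands separate after position $n$. They do not cross, so $\omega'_{n+1}$ is direct and $\omega_{n+1}$ is inverse. Thus $t_{k-1}\leq n<s_k$ for some $k$.

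Put $\xi_i=w_{t_i}$ for $i<k$ and $\xi_i=0$ for $i\geq k$. For $i<k$, both sides of the $i$-th equation of \eqref{eq:system} equal $w_{s_i}$. The $k$-th equation holds because $\omega'$ leaves $p_k^{-1}$ before its end, so that $p_kw_{t_{k-1}}=0$. The later equations are trivial. This defines a morphism $f\neq0$.

Since $\omega'_{-l}$ is inverse and $\omega'_{n+1}$ is direct, the span of $w_{-l},\dots,w_n$ is a submodule of $DB$. It therefore contains $U_f$, and it is totally isotropic by \eqref{eq:short}. So $\Phi(f)=0$.
\end{proof}

\begin{theorem}\label{thm:strong}
The indecomposable strongly $\eps$-rigid objects are the $X_\gamma$ where $\gamma$ is an arc, or a quasi-arc passing through each triangle of $T$ at most once. Hence Theorem \ref{thm:main} holds for strong $\eps$-rigidity if and only if every quasi-arc has this property. This is the case for every $T$ on a M\"obius strip, and for no $T$ on a surface of non-orientable genus at least $2$.
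\end{theorem}
\begin{proof}
The first two claims follow from Theorem \ref{thm:main}, Lemmas \ref{lem:outer} and \ref{lem:split}, and Propositions \ref{prop:outer} and \ref{prop:inner}. On a M\"obius strip, the graph dual to $T$ has a single cycle, and this cycle is the only quasi-arc. A surface of genus at least $2$ contains a Klein bottle with a hole. There, Dehn twists along a 2-sided curve meeting a quasi-arc once produce infinitely many quasi-arcs. Only finitely many closed curves pass through each triangle at most once.
\end{proof}

\begin{remark}
The step of \cite{BCW22} that fails is Claim 1 in the proof of Lemma 6.17. It asserts that $\dim\Hom_J(B,\tau N)=1$ for every $\eps$-factor, whereas the dimension is given by \eqref{eq:dim}. One can also repair the definition by keeping ``every $\eps$-factor'' and admitting only those $Y$ that minimise $\dim\Ext^1_\C(X,Y)$. By Lemmas \ref{lem:outer} and \ref{lem:linear}(b), this gives the same objects as Definition \ref{def:factor}.
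\end{remark}

\begin{example}\label{ex:klein}
Take the Klein bottle with one hole and one marked point, triangulated as in \cite[Example 6.24]{BCW22}. Write a prime for $\sigma$. The arrows of $Q$ are
\[
1\xrightarrow{a}2\xrightarrow{b}2'\xrightarrow{c}1,\qquad
1\xrightarrow{d}3,\qquad
3\xrightarrow{e}4\xrightarrow{h}4'\xrightarrow{g}3
\]
and their images under $\sigma$. The potential is $W=abc+c'b'a'+ehg+g'h'e'$. Consider the $\sigma$-stable band
\[
\omega=a\,b'c\,d\,e\,g'^{-1}d'\cdot a'^{-1}b^{-1}c'^{-1}d'^{-1}e'^{-1}g\,d^{-1},
\]
for which $r=7$, and put $B=M_{-\eps}(\omega)$. Its top $S_1\oplus S_{3'}\oplus S_{4'}$ and its socle $S_{1'}\oplus S_3\oplus S_4$ have no common summand. Up to inversion, the only non-trivial strings occurring twice in a period are $d$ and $d'$, and neither occurs as a quotient. So $B$ is a brick, and $\omega$ covers a quasi-arc $\gamma$.

Let $Y$ be the $\eps$-factor $\rho=d'^{-1}e'^{-1}g\,d^{-1}a\,b'$, and let $N=MY$. The string $\rho c$ gives $\Ext^1_J(N,S_1)\neq0$, so $S_1$ embeds in $\tau N$ by the Auslander--Reiten formula. The composite $f\colon B\twoheadrightarrow S_1\hookrightarrow\tau N$ is non-zero. However, $f\circ M\psi\circ\nabla f$ factors through a map $S_{1'}\to S_1$, so it vanishes. By the first paragraph of the proof of Lemma \ref{lem:linear}, $f$ lifts to a non-zero $\eps$-extension $X_\gamma\to Y[1]$. Thus the object of the quasi-arc $\gamma$ is not $\eps$-rigid in the sense of \cite{BCW22}.
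\end{example}

\end{document}
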